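\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\inv}{{\rm inv}}
\newcommand{\maj}{{\rm maj}}
\newcommand{\rmaj}{{\rm rmaj}}
\newcommand{\Des}{{\rm Des}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Permutation Statistics on an Arbitrary Permutation Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
MacMahon's theorem, that the inversion number and the major index are
equi-distributed on $S_n$, has been carried over to other groups one family at
a time. We show that it holds for every permutation group $G$. The orbits of
the stabilizer chain of $G$ form a rooted forest. The inversion number and the
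major index of this forest are equi-distributed on every coset of $G$, and
their generating function is a product of $q$-integers. A refinement to pairs
of groups $H\le G$ contains the Foata--Sch\"utzenberger theorem and its type
$B$ analogue, and gives an analogue for the alternating group. The
Garsia--Stanton descent basis also extends to every $G$. As an application we
obtain a major index on $GL_d(\mathbb F_Q)$ and a descent basis for its
coinvariant algebra.
\end{abstract}

\section{Introduction}

\subsection{General outline}

The inversion number of a permutation compares all pairs of letters. The major
index compares only neighbours, and weights each descent by its position.
MacMahon~\cite{MM} proved that the two statistics have the same distribution on
$S_n$. Foata and Sch\"utzenberger~\cite{FS} showed that this remains true on
each inverse descent class, and Garsia and Stanton~\cite{GS} realized the major
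index as the degree in a basis of the coinvariant algebra.

Which other groups carry such a pair of statistics? Answers are known for the
hyperoctahedral groups and wreath products~\cite{AR,ABR1,ABR3}, for type
$D$~\cite{BC}, and for the alternating groups, where the problem was solved by
Regev and Roichman~\cite{RR}; see also~\cite{BR}. These constructions use
Coxeter generators, or generators which imitate them.

Our purpose is to show that no special generators are needed. Any subgroup
$G\le S_n$ determines a rooted forest on $\{1,\dots,n\}$, by the orbits of its
chain of point stabilizers. Inversions are counted between a vertex and its
descendants. Descents are read along the edges, and are weighted by the sizes
of the subtrees. With these definitions MacMahon's theorem and the descent
basis theorem hold for all $G$. For $S_n$ and for the hyperoctahedral group the
construction returns the classical statistics.

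Several ingredients are known. The stabilizer chain is due to Sims~\cite{Si},
and its orbits are used for computing coset representatives in~\cite{DM}. The
two statistics of a labelled forest are, up to reversing the order of the
labels, those of Bj\"orner and Wachs~\cite{BW1}, who proved that they are
equi-distributed over all $n!$ labellings. Counting letters in cyclic intervals
is Han's device for words~\cite{Ha}, and was applied to forests by Grady and
Poznanovi\'c~\cite{GP}. What is new is the connection with groups: when the
forest comes from $G$, the Bj\"orner--Wachs identity already holds on $G$
itself and on each of its cosets.

\bigskip

The remainder of this section recalls the classical case and states the
results. Section 2 constructs the forest, and Section 3 the codes on which all
proofs rest. MacMahon's theorem for $G$ is proved in Section 4, and examples
follow in Section 5. Section 6 treats descent bases. Section 7 contains two
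lemmas on shuffles, and Section 8 the main theorem. The Appendix recovers the
refinement by left-to-right minima given in~\cite{RR}.

\subsection{Classical $S_n$-Statistics}

For $w\in S_n$ let $\inv(w)$ be the number of pairs $i<j$ with $w(i)>w(j)$, and
let
$$
\rmaj(w):=\sum_{w(i)>w(i+1)}(n-i)
$$
be the reverse major index. Cut $\{1,\dots,n\}$ into intervals $J_1,\dots,J_r$
of sizes $n_1,\dots,n_r$. A {\it shuffle} of these intervals is a permutation
in which the letters of each $J_s$ appear in increasing order. One form of the
theorems of MacMahon and of Foata and Sch\"utzenberger is
\begin{equation}\label{class}
\sum_{w\ \rm shuffle}q^{\inv(w)}=\sum_{w\ \rm shuffle}q^{\rmaj(w)}
=\frac{[n]_q!}{[n_1]_q!\cdots[n_r]_q!}.
\end{equation}
Here $[h]_q:=1+q+\dots+q^{h-1}$ and $[h]_q!:=[1]_q\cdots[h]_q$.

\subsection{Main Results}

\subsubsection{$G$-Statistics}

Let $G\le S_n$, and let $G_i$ be the pointwise stabilizer of $1,\dots,i-1$ in
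$G$. The {\it hook} $O_i$ is the orbit of $i$ under $G_i$, and $h_i:=|O_i|$.
The {\it parent} $p(j)$ is the largest $i<j$ with $j\in O_i$. If there is no
such $i$, then $j$ is a {\it root}.

\begin{df}\label{stat}
For $w\in S_n$ let
\begin{eqnarray*}
\inv_G(w)&:=&|\{(i,j)\mid j\in O_i,\ w(i)>w(j)\}|,\\
\Des_G(w)&:=&\{j\mid j\hbox{ is not a root},\ w(p(j))>w(j)\},\\
\maj_G(w)&:=&\sum_{j\in\Des_G(w)}h_j.
\end{eqnarray*}
\end{df}

\subsubsection{Equi-distribution Identities}

\begin{thm} (See Theorem~\ref{mac}.)
For every $G\le S_n$ and every left coset $C$ of $G$,
$$
\sum_{w\in C}q^{\inv_G(w)}=\sum_{w\in C}q^{\maj_G(w)}=\prod_{i=1}^n[h_i]_q.
$$
\end{thm}

The main theorem extends~(\ref{class}). Let $H\le G$. An {\it $H$-shuffle} is
an element $w\in G$ which is lexicographically least in $Hw$. We call $H$
{\it admissible} if the orbits of its successive point stabilizers are
intervals, and their lengths $k_1,\dots,k_n$ do not depend, up to order, on the
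shuffle along which the points are fixed. The precise condition is
Definition~\ref{adm}.

\begin{thm} (See Theorem~\ref{main}.)
For every $G\le S_n$ and every admissible $H\le G$,
$$
\sum_{w\ H\hbox{\scriptsize\rm -shuffle}}q^{\inv_G(w)}=
\sum_{w\ H\hbox{\scriptsize\rm -shuffle}}q^{\maj_G(w)}=
\prod_{i=1}^n\frac{[h_i]_q}{[k_i]_q}.
$$
\end{thm}

This contains~(\ref{class}) and the type $B$ theorem of Adin, Brenti and
Roichman~\cite{ABR3}, and gives a corresponding theorem for $A_n$
(Corollary~\ref{three}). Some hypothesis on $H$ is necessary. In particular,
equi-distribution on all inverse descent classes does {\it not} extend to all
groups, see Remark~\ref{limit}.

\subsubsection{Descent Bases}

For a set $X$ of letters let $x_X:=\prod_{a\in X}x_a$. The {\it inversion
monomial} and the {\it descent monomial} of $w$ are
$$
\alpha_w:=\prod_{i=1}^n\ \prod_{j\in O_i,\ w(j)<w(i)}x_{w(j)},
\qquad
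\beta_w:=\prod_{j\in\Des_G(w)}x_{w(O_j)}.
$$
Their degrees are $\inv_G(w)$ and $\maj_G(w)$. For $G=S_n$ they are, up to
renaming the variables, the Artin and the Garsia--Stanton monomials.

\begin{thm} (See Theorems~\ref{field}, \ref{generic} and~\ref{coinv}.)
Let $K$ be a field. Each of the families $\{\alpha_w\}_{w\in G}$ and
$\{\beta_w\}_{w\in G}$ is a basis of:
\begin{enumerate}
\item the field $K(x_1,\dots,x_n)$ over its subfield of $G$-invariants;
\item the complete intersection $K[x_1,\dots,x_n]/(\theta_1,\dots,\theta_n)$,
where $K$ is infinite and $\theta_i$ is a generic linear combination of the
$G$-translates of $x_{O_i}$;
\item the coinvariant algebra of any faithful representation of $G$ which is
spanned by $n$ distinct vectors $x_1,\dots,x_n$, permuted as $G$ permutes the
indices, provided that this algebra has Hilbert series $\prod_i[h_i]_q$.
\end{enumerate}
\end{thm}

The proviso in part 3 is plainly necessary. It holds for $S_n$ and for the
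wreath products $C_r\wr S_n$, where descent bases are known~\cite{GS,ABR2,BB}.
It also holds for the finite general linear groups (Corollary~\ref{gl}).

\section{Preliminaries}

\subsection{Notation}

Let $[n]:=\{1,\dots,n\}$. Permutations are multiplied as functions, and the
values $w(1),\dots,w(n)$ are the {\it letters} of $w$. A subset $X$ of a
linearly ordered set $Y$ is an {\it interval of $Y$} if every element of $Y$
between two elements of $X$ lies in $X$.

Throughout, $G\le S_n$ and $C=\sigma G$ is a left coset. Passing from $G$ to
$\sigma G$ amounts to changing the order in which letters are compared. Thus,
for a group acting faithfully on a finite set, the order in which points are
stabilized and the order in which they are compared may be chosen
independently.

\subsection{The Forest of a Permutation Group}

We have $G=G_1\ge\dots\ge G_{n+1}=1$ and $[G_i:G_{i+1}]=h_i$, so
$|G|=h_1\cdots h_n$. Also $i=\min O_i$.

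\begin{lem}\label{forest}
We have $j\in O_i$ if and only if $i$ is one of $j,\ p(j),\ p(p(j)),\dots$
In this case $O_j\subseteq O_i$.
\end{lem}

\pf If $i\le k$ then $G_k\le G_i$, so $O_k$ lies in a single $G_i$-orbit. Hence
$O_k$ is contained in $O_i$ or disjoint from it. This gives the second
assertion. Taking $k=p(j)$, it also shows that for $i<p(j)$ the set $O_i$
contains $j$ if and only if it contains $p(j)$. The first assertion follows by
induction on $j$. \qed

Thus $O_i$ is the subtree with root $i$ in the forest with edges $\{p(j),j\}$.

\begin{lem}\label{prefix}
Let $w\in C$. The elements of $C$ which agree with $w$ on $[i-1]$ form the
coset $wG_i$. All of them map $O_i$ onto $w(O_i)$, and their $i$-th letters are
exactly the elements of $w(O_i)$.
\end{lem}

\pf For $g\in G$, the element $wg$ agrees with $w$ on $[i-1]$ if and only if
$g\in G_i$. Such elements $g$ preserve $O_i$, and $g(i)$ runs over $O_i$. \qed

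So an element of $C$ can be built from left to right, with $h_i$ choices for
the $i$-th letter.

\section{Rankings and Codes}

\begin{df}
A {\rm ranking} assigns to every $w\in C$ and $i\in[n]$ a linear order $\prec$
on $w(O_i)$, which depends only on $i$ and on $w(1),\dots,w(i-1)$. Given a
ranking, let
$$
X_i(w):=\{a\in w(O_i)\mid a\prec w(i)\},\qquad c_i(w):=|X_i(w)|,\qquad
m_w:=\prod_{i=1}^n x_{X_i(w)}.
$$
The sequence $(c_1(w),\dots,c_n(w))$ is the {\rm code} of $w$.
\end{df}

\begin{pro}\label{code}
For every ranking, the code is a bijection from $C$ onto
$\prod_i\{0,\dots,h_i-1\}$.
\end{pro}

\pf Fix $w(1),\dots,w(i-1)$. By Lemma~\ref{prefix}, each of the values
$0,\dots,h_i-1$ of $c_i$ is given by exactly one choice of $w(i)$. \qed

Two rankings will be used. The {\it natural ranking} is the usual order. The
{\it cyclic ranking} lists first the letters of $w(O_i)$ which exceed
$w(p(i))$, and then the others, each group in increasing order. For a root $i$
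we put $w(p(i)):=0$. This is a ranking because $p(i)<i$.

\begin{pro}\label{mono}
For the natural ranking $m_w=\alpha_w$, and for the cyclic ranking
$m_w=\beta_w$. Hence $\sum_ic_i(w)$ equals $\inv_G(w)$ in the first case and
$\maj_G(w)$ in the second.
\end{pro}

\pf The first case is the definition of $\alpha_w$. For the second, let $\chi$
denote the truth value, $1$ or $0$, of a statement. Every $a\in w(O_i)$ differs
from $w(p(i))$, and
\begin{equation}\label{tele}
\chi(a\in X_i(w))=\chi(a<w(i))-\chi(a<w(p(i)))+\chi(w(i)<w(p(i))).
\end{equation}
Indeed, if $w(p(i))<w(i)$, both sides are $1$ when $w(p(i))<a<w(i)$ and $0$
otherwise. If $w(i)<w(p(i))$, both sides are $0$ when $w(i)\le a<w(p(i))$ and
$1$ otherwise.

Let $a=w(j)$. By Lemma~\ref{forest}, the exponent of $x_a$ in $m_w$ is the sum
of~(\ref{tele}) over the path $i=j,\ p(j),\ p(p(j)),\dots$ The first two terms
telescope to $\chi(a<w(j))-\chi(a<0)=0$. The third counts the elements of
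$\Des_G(w)$ on the path, and this is the exponent of $x_a$ in $\beta_w$. \qed

\section{The Inversion Number and the Major Index}

\begin{thm}\label{mac}
For every $G\le S_n$ and every left coset $C$ of $G$,
$$
\sum_{w\in C}q^{\inv_G(w)}=\sum_{w\in C}q^{\maj_G(w)}=\prod_{i=1}^n[h_i]_q.
$$
\end{thm}

\pf Combine Propositions~\ref{code} and~\ref{mono}. \qed

The proof is bijective: send $w$ to the element whose natural code is the
cyclic code of $w$. There is also a multivariate form, which gives
Theorem~\ref{mac} when all $x_a=q$.

\begin{pro}\label{multi}
For every ranking,
$$
\sum_{w\in C}\frac{m_w}{\prod_{i=1}^n(1-x_{w(O_i)})}=\prod_{a=1}^n\frac1{1-x_a}.
$$
\end{pro}

\pf If $w(O_i)=\{a_1\prec\dots\prec a_h\}$, then
$$
\sum_{t=1}^hx_{a_1}\cdots x_{a_{t-1}}(1-x_{a_t})=1-x_{w(O_i)}.
$$
Summing over $w(n)$, then over $w(n-1)$, and so on, we get
$$
\sum_{w\in C}\ \prod_{i=1}^n\frac{x_{X_i(w)}(1-x_{w(i)})}{1-x_{w(O_i)}}=1.
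$$
Now divide by $\prod_a(1-x_a)$. \qed

\section{Examples}\label{examples}

\noindent{\bf The symmetric group.} Here $O_i=\{i,\dots,n\}$ and $p(j)=j-1$.
Thus $\inv_G=\inv$ and $\maj_G=\rmaj$.

\medskip
\noindent{\bf The hyperoctahedral group.} Let $B_n$ act on the $2n$ points
$n,n-1,\dots,1,-1,\dots,-n$, numbered in this order. For $i>0$ the hook of the
point $i$ is $\{\pm1,\dots,\pm i\}$, and its parent is $i+1$ if $i<n$. The
point $-i$ is a leaf with parent $i$. Our numbering reverses the order of the
integers. Hence, in terms of the usual order,
\begin{eqnarray*}
\inv_G(g)&=&|\{0<j<i\mid g(j)>g(i)\}|+|\{0<j\le i\mid g(j)+g(i)<0\}|,\\
\maj_G(g)&=&2\sum_{0<i<n,\ g(i)>g(i+1)}i\ +\ |\{i>0\mid g(i)<0\}|.
\end{eqnarray*}
These are the Coxeter length and the flag major index~\cite{AR,ABR1}.

\medskip
\noindent{\bf The alternating group.} Let $G=A_n$, $n\ge3$. Then
$O_i=\{i,\dots,n\}$ for $i\le n-2$, while $n-1$ and $n$ are leaves with parent
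$n-2$. Thus $\inv_G$ counts all inversions except $(n-1,n)$, and
$$
\maj_G(w)=\sum_{i\le n-3,\ w(i)>w(i+1)}(n-i)\ +\
|\{j>n-2\mid w(n-2)>w(j)\}|.
$$
The generating function $[3]_q\cdots[n]_q$ also occurs, for other statistics,
in the Appendix of~\cite{RR}.

The length $\ell_A$ and the delent number ${\rm del}_A$ of~\cite{RR} can be
read from the natural code. Let $v\in A_{n+1}$ and $w(i):=n+2-v(n+2-i)$. Then
\cite[Propositions 4.4, 7.2 and 7.7]{RR} give
$$
\ell_A(v)=\sum_{i<n}\min(c_i(w),h_i-2),\qquad
{\rm del}_A(v)=|\{i<n\mid c_i(w)\ge h_i-2\}|.
$$
So Proposition~\ref{code} yields the product formula of~\cite{RR} for their
joint distribution. The reverse major index defined there is different from
$\maj_G$.

\medskip
\noindent{\bf The general linear group.} Let $G=GL_d(\mathbb F_Q)$ act on the
non-zero vectors of $V=\mathbb F_Q^d$. Stabilize first a basis $e_1,\dots,e_d$,
and compare vectors by any linear order. Let $V_i$ be the span of
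$e_1,\dots,e_i$. The hook of $e_i$ is $V\setminus V_{i-1}$. The other vectors
of $V_i\setminus V_{i-1}$ are leaves with parent $e_i$. Hence
$$
\maj_G(g)=\sum_{i<d,\ ge_i>ge_{i+1}}(Q^d-Q^i)\ +\
\sum_{i=1}^d|\{v\in V_i\setminus V_{i-1}\mid ge_i>gv\}|,
$$
and the generating function is $\prod_{i=0}^{d-1}[Q^d-Q^i]_q$.

\medskip
\noindent{\bf A small example.} Let $G=\langle(1,2,3,4),(2,4)\rangle$. Then
$O_1=[4]$ and $O_2=\{2,4\}$, so $p(2)=p(3)=1$ and $p(4)=2$.
\begin{equation}\label{table}
\begin{array}{c|cccccccc}
w&1234&1432&2143&2341&3214&3412&4123&4321\\ \hline
\inv_G&0&1&1&2&2&3&3&4\\
\maj_G&0&1&2&1&3&2&3&4
\end{array}
\end{equation}
Both rows have generating function $[4]_q[2]_q$.

\medskip

For a general Coxeter group the hook lengths need not be the degrees, so
$\inv_G$ need not be the Coxeter length.

\section{Descent Bases}

Fix a field $K$ and a ranking. By Proposition~\ref{mono}, the results of this
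section apply both to the $\alpha_w$ and to the $\beta_w$. Put
$y_a:=x_{\sigma(a)}$ and let $G$ act on $K[x_1,\dots,x_n]$ by $gy_a=y_{g(a)}$.
Thus $x_{w(j)}=gy_j$ when $w=\sigma g$.

A {\it class of level $i$} is a coset $D=wG_i\subseteq C$. Let $K[D]$ be the
polynomial ring in the variables $x_{w(j)}$, $j\ge i$; it depends only on $D$.
For $w\in D$ let
$$
m^{(i)}_w:=\prod_{j\ge i}x_{X_j(w)}\in K[D].
$$
Let $i\le n$ and $w(O_i)=\{a_1\prec\dots\prec a_h\}$. Then $D$ is the disjoint
union of the classes $D_t:=\{w\in D\mid w(i)=a_t\}$ of level $i+1$, and
\begin{equation}\label{split}
m^{(i)}_w=x_{a_1}\cdots x_{a_{t-1}}\,m^{(i+1)}_w\qquad(w\in D_t).
\end{equation}
We keep this notation in the three proofs below.

\subsection{The Field of Invariants}

\begin{thm}\label{field}
The monomials $m_w$, $w\in C$, form a basis of $K(x_1,\dots,x_n)$ over
$K(x_1,\dots,x_n)^G$.
\end{thm}

\pf For $u=\sigma g\in C$ let $\phi_u$ be the automorphism $g^{-1}$, so that
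$\phi_u(x_{u(j)})=y_j$. The field extension has degree $|G|$, and every
$\phi_u$ fixes the invariants. Hence it suffices to show that the matrix
$(\phi_u(m_w))_{u,w\in C}$ is non-singular.

We prove, by downward induction on $i$, that
$M_D:=(\phi_u(m^{(i)}_w))_{u,w\in D}$ is non-singular for every class $D$ of
level $i$. For $i=n+1$ we have $M_D=(1)$. For $i\le n$ substitute $y_i=0$ in
$M_D$. Let $u\in D_s$ and $w\in D_t$, and note that $\phi_u(x_{a_s})=y_i$. If
$s<t$, the entry becomes $0$, by~(\ref{split}). If $s=t$, the entry does not
involve $y_i$, and equals
$$
\phi_u(x_{a_1}\cdots x_{a_{t-1}})\cdot\phi_u(m_w^{(i+1)}).
$$
So the matrix becomes block triangular. Its diagonal blocks are the matrices
$M_{D_t}$, with each row multiplied by a monomial. Therefore $\det M_D\ne0$.
\qed

\subsection{A Complete Intersection}

\begin{lem}\label{filt}
Let $R$ be a commutative $K$-algebra and let $z_1\cdots z_h=0$ in $R$. If
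$E_t\subseteq R$ spans $R/(z_t)$ for each $t$, then
$\bigcup_tz_1\cdots z_{t-1}E_t$ spans $R$.
\end{lem}

\pf Multiplication by $z_1\cdots z_{t-1}$ maps $R/(z_t)$ onto
$(z_1\cdots z_{t-1})/(z_1\cdots z_t)$. These are the successive quotients of a
chain of ideals from $R$ to $0$. \qed

For a class $D$ of level $i$ and $j\ge i$, let $L_j(D)\subseteq K[D]$ be the
span of the monomials $x_{w(O_j)}$, $w\in D$. It consists of forms of degree
$h_j$.

\begin{thm}\label{generic}
Let $K$ be infinite. For all $(\theta_1,\dots,\theta_n)$ in a non-empty Zariski
open subset of $L_1(C)\times\dots\times L_n(C)$, the $\theta_j$ form a regular
sequence, and the $m_w$, $w\in C$, form a basis of
$K[x_1,\dots,x_n]/(\theta_1,\dots,\theta_n)$.
\end{thm}

\pf A set of monomials of degrees at most $N$ spans the quotient by a
homogeneous ideal if and only if it does so in the degrees $0,\dots,N+1$. Hence
spanning is an open condition on generators of given degrees.

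We show, by downward induction on $i$, that for every class $D$ of level $i$
there are $\theta_j\in L_j(D)$, $j\ge i$, such that the $m_w^{(i)}$, $w\in D$,
span $K[D]/(\theta_i,\dots,\theta_n)$. For $i=n+1$ this says that $1$ spans
$K$. Let $i\le n$. Let $U_t$ be the set of
$(\theta_{i+1},\dots,\theta_n)\in\prod_{j>i}L_j(D)$ for which the
$m_w^{(i+1)}$, $w\in D_t$, span
$$
K[D]/(x_{a_t},\theta_{i+1},\dots,\theta_n).
$$
This set is open. It is non-empty by induction, because
$K[D]=K[D_t][x_{a_t}]$ and $L_j(D_t)\subseteq L_j(D)$. Since $K$ is infinite,
$U_1\cap\dots\cap U_h$ is non-empty. Choose a point in it and take
$\theta_i:=x_{a_1}\cdots x_{a_h}$. Lemma~\ref{filt} and~(\ref{split}) complete
the induction.

So the $m_w$ span the quotient on a non-empty open set. There the quotient is
finite dimensional, hence the $n$ forms $\theta_j$ are a regular sequence. The
dimension is then $h_1\cdots h_n=|C|$, and the spanning set is a basis. \qed

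Two non-empty open sets meet, so one and the same graded algebra has the bases
$\{\alpha_w\}$ and $\{\beta_w\}$. Theorem~\ref{mac} computes its Hilbert series
in two ways.

\subsection{Coinvariant Algebras}

Let $G$ act faithfully on a $K$-vector space $V$, spanned by distinct vectors
$v_1,\dots,v_n$ with $gv_a=v_{g(a)}$. Let $S$ be the symmetric algebra of $V$,
and let $I$ be the ideal generated by the homogeneous invariants of positive
degree. We view polynomials in the $x_a$ as elements of $S$ by substituting
$y_a=v_a$.

\begin{thm}\label{coinv}
The $m_w$, $w\in C$, form a basis of the coinvariant algebra $S/I$ if and only
if $S/I$ has Hilbert series $\prod_i[h_i]_q$.
\end{thm}

\pf The condition is necessary by Proposition~\ref{code}. Assume that it holds.
Let $A:=S^G$ and let $F$ be the field of fractions of $S$. We begin with a
Galois-theoretic argument, cf.~\cite{CHSW}.

A homogeneous basis of $S/I$ lifts to $|G|$ generators of the $A$-module $S$.
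They span $F$ over $F^G$, and $[F:F^G]=|G|$, so they form an $A$-basis of $S$.
Next, the stabilizer of $v_i$ in $G_i$ is $G_{i+1}$. Hence
$F^{G_{i+1}}=F^{G_i}(v_i)$, an extension of degree $h_i$. Thus the products
\begin{equation}\label{tower}
v_1^{b_1}\cdots v_n^{b_n}\qquad(0\le b_j<h_j)
\end{equation}
form a basis of $F$ over $F^G$, and those with $b_i=\dots=b_n=0$ form a basis
of $F^{G_i}$ over $F^G$.

Expand the products~(\ref{tower}) in the homogeneous $A$-basis. The two
families have the same multiset of degrees, so the determinant of the
transition matrix is homogeneous of degree $0$. It is non-zero, hence a unit.
Therefore~(\ref{tower}) is an $A$-basis of $S$.

The product $\prod_{j\in O_i}v_j$ is $G_i$-invariant. By uniqueness of
expansions over $F^G$, it is an $A$-linear combination of monomials in
$v_1,\dots,v_{i-1}$. It is homogeneous of positive degree, so it lies in
$I+(v_1,\dots,v_{i-1})$. Applying the elements of $G$ we obtain
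\begin{equation}\label{zero}
x_{w(O_i)}\in I+(x_{w(1)},\dots,x_{w(i-1)})\qquad(w\in C,\ i\in[n]).
\end{equation}

For a class $D=wG_i$ let $R_D:=S/(I+(x_{w(1)},\dots,x_{w(i-1)}))$. At level
$n+1$ we have $R_D=K$. At level $i\le n$ we have $R_D/(x_{a_t})=R_{D_t}$, and
$x_{a_1}\cdots x_{a_h}=0$ in $R_D$ by~(\ref{zero}). By Lemma~\ref{filt},
(\ref{split}) and downward induction, the $m_w^{(i)}$, $w\in D$, span $R_D$. In
particular the $m_w$ span $S/I$, whose dimension is $|C|$. \qed

By Dickson's theorem~\cite{Di}, the invariants of $GL_d(\mathbb F_Q)$ in the
symmetric algebra of $\mathbb F_Q^d$ form a polynomial ring, with generators of
degrees $Q^d-Q^i$, $0\le i<d$. So the coinvariant algebra has Hilbert series
$\prod_{i<d}[Q^d-Q^i]_q$. In the notation of Section~\ref{examples} we obtain

\begin{cor}\label{gl}
For every linear order on the non-zero vectors of $\mathbb F_Q^d$, the products
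$$
\Bigg(\prod_{i<d,\ ge_i>ge_{i+1}}\ \prod_{v\notin V_i}gv\Bigg)
\Bigg(\prod_{i=1}^d\ \prod_{v\in V_i\setminus V_{i-1},\ ge_i>gv}gv\Bigg),
\qquad g\in GL_d(\mathbb F_Q),
$$
form a basis of the coinvariant algebra of $GL_d(\mathbb F_Q)$. The product
indexed by $g$ has degree $\maj_G(g)$.
\end{cor}

\section{Lemmas on Shuffles}

\subsection{Equi-distribution on Subsets}

\begin{lem}\label{interval}
Let $\emptyset\ne T\subseteq C$. Suppose that for every $w\in T$ and $i\in[n]$
the set $w(O_i)$ is partitioned into blocks, in a way which depends only on $i$
and on $w(1),\dots,w(i-1)$. Let $k_i(w)$ be the size of the block containing
$w(i)$, and let $d_i(w)$ be the number of letters of that block which are
smaller than $w(i)$. Assume:
\begin{enumerate}
\item Each block is an interval of $w(O_i)$, and lies entirely below or
entirely above $w(p(i))$.
\item Each block contains exactly one element of $\{u(i)\mid u\in T\cap wG_i\}$.
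\item The number $d:=\sum_id_i(w)$ and the polynomial
$P(q):=\prod_i[k_i(w)]_q$ are the same for all $w\in T$.
\end{enumerate}
Then
$$
\sum_{w\in T}q^{\inv_G(w)}=\sum_{w\in T}q^{\maj_G(w)}
=\frac{q^d}{P(q)}\prod_{i=1}^n[h_i]_q.
$$
\end{lem}

\pf Use either the natural or the cyclic ranking. By condition 1, each block is
an interval for $\prec$, and $\prec$ is the usual order on it. So the block of
$w(i)$ occupies $k_i(w)$ consecutive ranks, starting at $c_i(w)-d_i(w)$. These
numbers depend only on $w(1),\dots,w(i)$.

Fix $w(1),\dots,w(i-1)$ and let $w(i)$ run over the letters which occur in $T$
after this prefix. By condition 2 each block is met once. Therefore
$$
\sum_{w(i)}q^{c_i(w)-d_i(w)}[k_i(w)]_q=[h_i]_q.
$$
Summing over $w(n)$, then over $w(n-1)$, and so on, gives
$$
\sum_{w\in T}\ \prod_{i=1}^nq^{c_i(w)-d_i(w)}[k_i(w)]_q=\prod_{i=1}^n[h_i]_q.
$$
Now apply condition 3 and Proposition~\ref{mono}. \qed

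\subsection{$H$-Shuffles}

Let $H\le S_n$ satisfy $HC=C$. For $C=G$ this means that $H\le G$. An
{\it $H$-shuffle} is an element $w\in C$ which is lexicographically least in
$Hw$.

Let $H_{w,i}$ be the pointwise stabilizer of the letters $w(1),\dots,w(i-1)$ in
$H$. If $\eta\in H_{w,i}$, then $\eta w$ lies in $C$ and agrees with $w$ on
$[i-1]$. By Lemma~\ref{prefix}, $w(O_i)$ is therefore a union of orbits of
$H_{w,i}$.

\begin{lem}\label{shuf}
\begin{enumerate}
\item An element $w\in C$ is an $H$-shuffle if and only if each $w(i)$ is the
least letter of its $H_{w,i}$-orbit.
\item Let $w$ be an $H$-shuffle. The $i$-th letters of the $H$-shuffles in
$wG_i$ are exactly the least letters of the $H_{w,i}$-orbits in $w(O_i)$.
\end{enumerate}
\end{lem}

\pf For $\eta\in H$, the word $\eta w$ precedes $w$ if and only if, for some
$i$, $\eta\in H_{w,i}$ and $\eta(w(i))<w(i)$. This proves part 1, and shows
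that in part 2 only least letters occur. Conversely, follow
$w(1),\dots,w(i-1)$ by the least letter of an orbit in $w(O_i)$. At each later
step take the least letter allowed by Lemma~\ref{prefix}. By part 1 the result
is an $H$-shuffle. \qed

\section{The Main Theorem}

\begin{df}\label{adm}
Let $k_i(w)$ be the length of the $H_{w,i}$-orbit of $w(i)$. The group $H$ is
{\rm admissible} if:
\begin{enumerate}
\item[(a)] for every $H$-shuffle $w$ and every $i$, the $H_{w,i}$-orbits in
$w(O_i)$ are intervals of $w(O_i)$;
\item[(b)] the multiset $\{k_1(w),\dots,k_n(w)\}$ is the same for all
$H$-shuffles $w$.
\end{enumerate}
We then denote this multiset by $\{k_1,\dots,k_n\}$.
\end{df}

The trivial group is admissible for every $G$, and gives Theorem~\ref{mac}.

\begin{thm}\label{main}
Let $G\le S_n$, let $C$ be a left coset of $G$, and let $H$ be admissible. Then
$$
\sum_{w\ H\hbox{\scriptsize\rm -shuffle}}q^{\inv_G(w)}=
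\sum_{w\ H\hbox{\scriptsize\rm -shuffle}}q^{\maj_G(w)}=
\prod_{i=1}^n\frac{[h_i]_q}{[k_i]_q}.
$$
\end{thm}

\subsection{Proof of the Main Theorem}

Apply Lemma~\ref{interval} to the set $T$ of $H$-shuffles, with the
$H_{w,i}$-orbits as blocks. By Lemma~\ref{shuf}, condition 2 holds and all
$d_i(w)=0$. Condition 3 then follows from (b). The first half of condition 1 is
(a).

It remains to show that an $H_{w,i}$-orbit $Z\subseteq w(O_i)$ lies on one side
of $w(p(i))$. This is clear if $i$ is a root. Otherwise let $p=p(i)$. Since
$O_i\subseteq O_p$ and $H_{w,i}\le H_{w,p}$, the set $Z$ lies in an
$H_{w,p}$-orbit $Z'\subseteq w(O_p)$. By (a), $Z'$ is an interval of $w(O_p)$.
If $w(p)\notin Z'$, then all of $Z'$ lies on one side of $w(p)$. If
$w(p)\in Z'$, then $w(p)=\min Z'$ by Lemma~\ref{shuf}. Since $p\notin O_i$, all
of $Z$ then lies above $w(p)$. \qed

\subsection{The Classical Families}

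Let $Y$ be the Young subgroup of $S_n$ which preserves the intervals
$J_1,\dots,J_r$, of sizes $n_1,\dots,n_r$.

\begin{cor}\label{three}
In each of the following cases, with $C=G$, the statistics $\inv_G$ and
$\maj_G$ are equi-distributed on the $H$-shuffles.
\begin{enumerate}
\item $G=S_n$ and $H=Y$. This is identity~{\rm(\ref{class})}.
\item $G=B_n$ and $H$ is a standard parabolic subgroup. Here the $H$-shuffles
are the coset representatives of minimal length.
\item $G=A_n$ and $H=Y\cap A_n$, where $n\ge3$ and $Y\ne1$. The generating
function is again $[n]_q!/([n_1]_q!\cdots[n_r]_q!)$.
\end{enumerate}
\end{cor}

\pf We check that $H$ is admissible.

1. The orbits of $Y_{w,i}$ in $w(O_i)$ are the unused parts of the $J_s$, which
are intervals of $w(O_i)$. The letters of $J_s$ contribute the lengths
$n_s,\dots,2,1$. By Lemma~\ref{shuf}, the $Y$-shuffles are the shuffles of
$J_1,\dots,J_r$.

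2. Here $[n]$ is cut into consecutive intervals $J_0,J_1,\dots,J_r$, where
$J_0$ may be empty. The group $H$ acts by signed permutations on $J_0$ and by
ordinary permutations on each other $J_s$. Consider the hook of a positive
point. The orbits in its image are the unused parts of $J_0\cup-J_0$, of the
$J_s$ and of the $-J_s$, where $a$ is unused if neither $a$ nor $-a$ has
occurred. These are intervals. The lengths are $2|J_0|,\dots,4,2$ from $J_0$,
and $|J_s|,\dots,2,1$ from each other $J_s$. The negative points contribute
$1$'s.

So $H$ is admissible, and the common generating function is the quotient of the
Poincar\'e polynomials of $B_n$ and of $H$. Hence the $H$-shuffles have the
same total length as the minimal coset representatives. Each coset has a unique
shortest element, so the two sets coincide.

3. The group $Y_{w,i}$ is a product of symmetric groups. Its even part
$H_{w,i}$ has the same orbits, unless $|Y_{w,i}|=2$, in which case
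$H_{w,i}=1$. This gives (a). Now consider the lengths of the $Y_{w,i}$-orbits
of the letters $w(i)$. The last one which exceeds $1$ occurs when
$|Y_{w,i}|=2$, and in passing to $H$ it is replaced by $1$. All the others are
unchanged. This gives (b). Both $\prod_i[h_i]_q$ and $\prod_i[k_i]_q$ are
obtained from those of part 1 by deleting one factor $[2]_q$. \qed

By inclusion and exclusion, parts 1 and 2 give the equi-distribution theorems
on inverse descent classes of~\cite{FS} and~\cite{ABR3}.

\begin{rem}\label{limit}
{\rm Condition (a) cannot be dropped. In example~(\ref{table}) take
$H=\langle(1,3)\rangle$, which satisfies (b). The $H$-shuffles are $1234$,
$1432$, $2143$ and $4123$. Their inversion numbers are $0,1,1,3$, and their
major indices are $0,1,2,3$.

In the same group, $2143$ is the only element of its inverse descent class,
whether descents are the ordinary ones or those of Definition~\ref{stat}. Since
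$\inv_G(2143)\ne\maj_G(2143)$, equi-distribution on inverse descent classes
fails for this group.}
\end{rem}

\section{Appendix}

Lemma~\ref{interval} also applies to sets which do not come from a subgroup. We
use it to give a short proof, with a product formula, of
\cite[Theorem 9.1(1)]{RR}. Regev and Roichman derive their main theorem on
$A_{n+1}$ from that identity. The formula is also a case of the hook formulas
for recursively labelled forests~\cite{BW1,BW2}.

Call a letter of $w$ a {\it record} if it is smaller than all letters to its
left. Fix $R\subseteq[n]$, and let $T$ be the set of shuffles of
$J_1,\dots,J_r$ whose set of records is $R$. Assume that $T\ne\emptyset$. Then
$1\in R$, and each element of $R$ is least in its interval $J_s$. Define
$$
k(b):=\begin{cases}
\min\{m\in R\cup\{n+1\}\mid m>b\}-1,& b\in R,\\
|\{a\in J_s\mid a\ge b\}|,& b\in J_s\setminus R.
\end{cases}
$$

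\begin{pro}
$$
\sum_{w\in T}q^{\inv(w)}=\sum_{w\in T}q^{\rmaj(w)}
=q^{\sum_{b\in R}(b-1)}\,\frac{[n]_q!}{\prod_{b=1}^n[k(b)]_q}.
$$
\end{pro}

\pf Take $G=S_n$. Let $m$ be the least of $w(1),\dots,w(i-1)$, with $m=n+1$ for
$i=1$. As blocks take the non-empty sets among $[m-1]$ and the unused parts of
the intervals $J_s\subseteq\{m,\dots,n\}$. They partition the unused letters
into intervals, each lying on one side of the preceding letter.

The letters which can come next in $T$ are the largest element of $R$ in
$[m-1]$, and the least letter of each other block. Indeed no other letter can
come next, and every sequence of such choices produces an element of $T$. If
$w(i)=b$, then $k_i(w)=k(b)$, while $d_i(w)$ equals $b-1$ for $b\in R$ and $0$
otherwise. So Lemma~\ref{interval} applies. \qed

The records of $w$ other than $1$ form the delent set of $w^{-1}$ in the sense
of~\cite{RR}. Summing over all $R\subseteq D_2\cup\{1\}$, for a given set
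$D_2$, gives \cite[Theorem 9.1(1)]{RR}.

\begin{thebibliography}{99}

\bibitem{ABR1} R.~M. Adin, F. Brenti and Y. Roichman, Descent numbers and major
indices for the hyperoctahedral group, {\it Adv. in Appl. Math.} 27 (2001),
210--224.

\bibitem{ABR2} R.~M. Adin, F. Brenti and Y. Roichman, Descent representations
and multivariate statistics, {\it Trans. Amer. Math. Soc.} 357 (2005),
3051--3082.

\bibitem{ABR3} R.~M. Adin, F. Brenti and Y. Roichman, Equi-distribution over
descent classes of the hyperoctahedral group, {\it J. Combin. Theory Ser. A}
113 (2006), 917--933.

\bibitem{AR} R.~M. Adin and Y. Roichman, The flag major index and group actions
on polynomial rings, {\it European J. Combin.} 22 (2001), 431--446.

\bibitem{BB} E. Bagno and R. Biagioli, Colored-descent representations of
complex reflection groups $G(r,p,n)$, {\it Israel J. Math.} 160 (2007),
317--347.

\bibitem{BR} D. Bernstein and A. Regev, A Foata bijection for the alternating
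group and for $q$-analogues, {\it S\'em. Lothar. Combin.} 53 (2005), B53b.

\bibitem{BC} R. Biagioli and F. Caselli, Invariant algebras and major indices
for classical Weyl groups, {\it Proc. London Math. Soc.} 88 (2004), 603--631.

\bibitem{BW1} A. Bj\"orner and M.~L. Wachs, $q$-Hook length formulas for
forests, {\it J. Combin. Theory Ser. A} 52 (1989), 165--187.

\bibitem{BW2} A. Bj\"orner and M.~L. Wachs, Permutation statistics and linear
extensions of posets, {\it J. Combin. Theory Ser. A} 58 (1991), 85--114.

\bibitem{CHSW} H.~E.~A. Campbell, I.~P. Hughes, R.~J. Shank and D.~L. Wehlau,
Bases for rings of coinvariants, {\it Transform. Groups} 1 (1996), 307--336.

\bibitem{Di} L.~E. Dickson, A fundamental system of invariants of the general
modular linear group with a solution of the form problem, {\it Trans. Amer.
Math. Soc.} 12 (1911), 75--98.

\bibitem{DM} J.~D. Dixon and A. Majeed, Coset representatives for permutation
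groups, {\it Portugal. Math.} 45 (1988), 61--68.

\bibitem{FS} D. Foata and M.-P. Sch\"utzenberger, Major index and inversion
number of permutations, {\it Math. Nachr.} 83 (1978), 143--159.

\bibitem{GS} A.~M. Garsia and D. Stanton, Group actions on Stanley--Reisner
rings and invariants of permutation groups, {\it Adv. Math.} 51 (1984),
107--201.

\bibitem{GP} A. Grady and S. Poznanovi\'c, Sorting index and Mahonian--Stirling
pairs for labeled forests, {\it Adv. in Appl. Math.} 80 (2016), 93--113.

\bibitem{Ha} G.-N. Han, Une transformation fondamentale sur les
r\'earrangements de mots, {\it Adv. Math.} 105 (1994), 26--41.

\bibitem{MM} P.~A. MacMahon, {\it Combinatory Analysis}, Cambridge University
Press, 1915--1916.

\bibitem{RR} A. Regev and Y. Roichman, Permutation statistics on the
alternating group, {\it Adv. in Appl. Math.} 33 (2004), 676--709. Numbers refer
to the arXiv version of February 2003.

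\bibitem{Si} C.~C. Sims, Computational methods in the study of permutation
groups, in {\it Computational Problems in Abstract Algebra}, Pergamon, 1970,
169--183.

\end{thebibliography}

\end{document}
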